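# Cramér-type universality for the largest eigenvalue of sample covariance matrices with general population

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact upper tail asymptotics of the largest eigenvalue of $\mathcal W=N^{-1}\Sigma^{1/2}XX^T\Sigma^{1/2}$ in the moderate deviation range. Here $X$ is an $M\times N$ real matrix with independent standardized sub-Gaussian entries, $M$ and $N$ are comparable, and $\Sigma$ is a general population covariance matrix with a regular right edge $\lambda_r$. For an explicit function $J$ and any $\varepsilon>0$, we prove that
$$\mathbb P(\lambda_1(\mathcal W)>s)=(1+o(1))\frac{e^{-NJ(s)}}{\sqrt{24\pi NJ(s)}},\qquad N^{-2/3}\ll s-\lambda_r\le N^{-\varepsilon}.$$
Thus edge universality holds with vanishing *relative* error, down to probabilities $\exp(-N^{1-\varepsilon})$. The entries need not be symmetric, continuous or identically distributed, and only two moments are prescribed. As a consequence, the Tracy–Widom approximation at a normalized level $x\geq0$ has relative error $o(1)$ for $x=o(N^{4/15})$, and this zone is in general sharp. The proof compares ensembles column by column with multiplicative errors, and uses rank-one perturbations of the model to delocalize eigenvectors on the rare event. Applications to multiple testing and signal detection are given.

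## 1. Introduction

The largest eigenvalue of a sample covariance matrix is a standard statistic for deciding whether high-dimensional data contain a signal. Such a test is often run over many locations or time windows, and each run must then be calibrated at a very small level. A weak limit theorem does not justify this, since its error may be much larger than the level itself. For sums of independent variables the question is settled by Cramér's theorem [10], which controls the ratio of the true tail to the normal tail. In this paper we prove a counterpart for the largest eigenvalue of
$$\mathcal W=\frac1N\Sigma^{1/2}XX^T\Sigma^{1/2},\qquad X=(x_{ij})_{M,N}.\tag{1.1}$$

The typical fluctuations are well understood. For Gaussian data, Tracy–Widom limits were found by Johansson [18] and Johnstone [19] when $\Sigma=I$, and by El Karoui [12] and Onatski [26] for general $\Sigma$ in the complex case. Building on Pillai and Yin [27], Bao, Pan and Zhou [3] proved universality for general $\Sigma$, provided that $\Sigma$ is diagonal or four moments match. Lee and Schnelli [23] and Knowles and Yin [20] completed the real case. Later work gives a rate of convergence [30] and allows dependent coordinates [8]. These results control absolute errors.

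Much less is known about small probabilities. Bounds of the form $\exp(-cx^{3/2})$, with unspecified $c$, are due to Ledoux and Rider [22] for classical ensembles and to Feldheim and Sodin [14] for symmetric sub-Gaussian entries with $\Sigma=I$. For Wigner matrices, Erdős and Xu [13] obtained the correct constant for $x$ up to order $(\log N)^{2/3}$. Exact moderate deviation asymptotics were derived for unitary invariant ensembles by Eichelsbacher, Kriecherbauer and Schüler [11]. At a fixed distance from the edge there are large deviation principles [15, 17, 24]. They identify only the logarithm of the probability, and for general sub-Gaussian entries the rate can depend on the distribution [1, 9]. To our knowledge, even the constant in the exponent has not been identified throughout the intermediate range for a matrix of independent signs with $\Sigma=I$. We obtain the probability itself, up to a factor $1+o(1)$.

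### 1.1. Main results

Eigenvalues are listed in decreasing order. The function
$$f(c)=\frac1c+\frac1N\sum_{i=1}^M\frac{\lambda_i(\Sigma)}{1-c\lambda_i(\Sigma)},\qquad 0<c<1/\lambda_1(\Sigma),$$
is strictly convex and diverges at both endpoints. Let $\mathbf c$ be its minimizer, and put
$$\lambda_r=f(\mathbf c),\qquad f_k=f^{(k)}(\mathbf c)/k!,\qquad \sigma=f_2^{1/3}.$$
The parameters $\mathbf c,\lambda_r,\sigma$ are those of [3, 12]. For $s>\lambda_r$, let $c_-<c_+$ be the solutions of $f(c)=s$, and define
$$J(s)=\frac12\int_{c_-}^{c_+}\big(s-f(c)\big)\,dc.$$
We set $J(s)=0$ for $s\le\lambda_r$. This is the finite-$N$ form of the Gaussian rate function in [17, 24].

**Condition 1.1.** There is a constant $\tau_0\in(0,1/4]$ for which the following hold.

(i) (On dimensionality.) $\tau_0\le M/N\le\tau_0^{-1}$.

(ii) (On $X$.) The $x_{ij}$ are real and independent, with $\mathbb Ex_{ij}=0$, $\mathbb Ex_{ij}^2=1$ and $\mathbb E\exp(\tau_0x_{ij}^2)\le2$.

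(iii) (On $\Sigma$.) $\tau_0\le\lambda_M(\Sigma)\le\lambda_1(\Sigma)\le\tau_0^{-1}$ and $\lambda_1(\Sigma)\mathbf c\le1-\tau_0$.

Part (iii) is the assumption of [3]. Under Condition 1.1 it is known [20, 23] that
$$N^{2/3}(\lambda_1(\mathcal W)-\lambda_r)/\sigma\Longrightarrow \mathrm{TW}_1.\tag{1.2}$$
The distribution function $F_1$ of the limit satisfies (see [6])
$$1-F_1(x)=(1+o(1))\frac{\exp(-\frac23x^{3/2})}{4\sqrt\pi\,x^{3/4}},\qquad x\to\infty.\tag{1.3}$$

**Theorem 1.2 (Universality with relative error).** *Assume Condition 1.1 and fix $\varepsilon>0$. Put $x^*(s)=(\frac32NJ(s))^{2/3}$. Then*
$$\sup_{\lambda_r\le s\le\lambda_r+N^{-\varepsilon}}\left|\frac{\mathbb P(\lambda_1(\mathcal W)>s)}{1-F_1(x^*(s))}-1\right|\longrightarrow0.\tag{1.4}$$
*In particular, if $N^{-2/3}\ll s-\lambda_r\le N^{-\varepsilon}$, then*
$$\mathbb P(\lambda_1(\mathcal W)>s)=(1+o(1))\frac{e^{-NJ(s)}}{\sqrt{24\pi NJ(s)}}.\tag{1.5}$$

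**Corollary 1.3 (The Tracy–Widom zone).** *Let $\mathfrak a=(4f_2f_4-5f_3^2)/(20\sigma^8)$. Under Condition 1.1, uniformly for $0\le x\le N^{2/3-\varepsilon}$,*
$$\frac{\mathbb P\big(N^{2/3}(\lambda_1(\mathcal W)-\lambda_r)/\sigma>x\big)}{1-F_1(x)}=(1+o(1))\exp\Big(\mathfrak a\frac{x^{5/2}}{N^{2/3}}+O\Big(\frac{x^{7/2}}{N^{4/3}}\Big)\Big).$$
*The ratio tends to $1$ if $x=o(N^{4/15})$. When $|\mathfrak a|$ is bounded below, this condition is also necessary.*

For example, $\mathfrak a=2^{4/3}/20$ when $\Sigma=I$ and $M=N$. The exponent $4/15$ is the one known for invariant ensembles [11].

**Remark 1.4.** We always have $\lambda_1(\mathcal W)\ge\tau_0x_{11}^2/N$. Hence (1.5) fails for small $\varepsilon$ if the entries have tails $\exp(-t^\alpha)$ with $\alpha<2$. It also fails at any fixed distance $s-\lambda_r>0$ for entries with tails $\exp(-t^2/K)$ and $K$ large. So the tail exponent $2$ in Condition 1.1 and the exponent $2/3$ in Corollary 1.3 cannot be improved. We do not treat distances $s-\lambda_r=N^{-o(1)}$, the lower tail, or complex entries.

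### 1.2. Basic notions

The event $\lambda_1(\mathcal W)>s$ coincides with $\lambda_1(N^{-1}XX^T-s\Sigma^{-1})>0$. We therefore work with
$$H=A+N^{-1}XX^T,\qquad R(z)=(z-H)^{-1},$$
where $A$ is a deterministic real symmetric matrix. Define
$$y(w)=\frac1N\operatorname{Tr}(w-A)^{-1},\qquad b(w)=\frac1{1-y(w)},\qquad h(w)=w+b(w).$$
On the half-line where $w>\lambda_1(A)$ and $y(w)<1$, the function $h$ is strictly convex and has a unique minimizer $w_*$. Write $b_*=b(w_*)$ and $E_*=h(w_*)$. For $\tau\in(0,1]$, we call $A$ *$\tau$-regular* if
$$\|A\|\le\tau^{-1},\qquad w_*\ge\lambda_1(A)+\tau.$$

The function
$$S_E(\beta)=N\beta-N\log\beta+\log\det(E-A-\beta)$$
has derivative
$$S_E'(\beta)=N\Big(1-\frac1\beta-y(E-\beta)\Big)=N\,\frac{E-h(E-\beta)}{\beta\, b(E-\beta)}.\tag{1.6}$$
For $E$ slightly larger than $E_*$, it has two critical points $\beta_-<\beta_+$ near $b_*$. We put
$$I(E)=\frac{S_E(\beta_+)-S_E(\beta_-)}2,\qquad \mathsf p(E)=\frac{e^{-I(E)}}{\sqrt{24\pi I(E)}},$$
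and $I(E)=0$ for $E\le E_*$. Theorem 1.2 will be deduced from the following result.

**Theorem 1.5.** *Assume (i) and (ii) of Condition 1.1, and let $A$ be $\tau$-regular for a fixed $\tau$. If $E\le E_*+N^{-\varepsilon}$ and $I(E)\to\infty$, then $\mathbb P(\lambda_1(H)>E)=(1+o(1))\,\mathsf p(E)$.*

### 1.3. Sketch of the proof route

Let $\kappa=E-E_*$ and $L=N\kappa^{3/2}$, so that $I(E)$ is of order $L$. As in [3, 27], we exchange the columns of $X$ for Gaussian ones, one at a time. The usual argument discards the event that the eigenvectors are not delocalized. We cannot do this, because that event may be far more likely than the deviation under study. We need delocalization *on the rare event*.

We obtain it from tail bounds for a slightly different model. Suppose that the top eigenvector has $u(i)^2\ge U/(N\sqrt\kappa)$. Adding a constant multiple of $\mathbf e_i\mathbf e_i^T$ to $A$ then raises $\lambda_1$ by a comparable amount, while it changes $I$ by only $O(1)$. The extra deviation costs $e^{-cU}$. Hence a tail bound that is accurate up to $e^{V}$, for all regular $A$, gives delocalization with $U$ slightly larger than $V$. Given this delocalization, the column comparison returns a tail bound accurate up to roughly $\exp(\sqrt\kappa\,U)$. Since $\sqrt\kappa$ is polynomially small, finitely many rounds remove the error. The idea of letting a comparison supply its own input is borrowed from [20], where it is used for local laws.

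The comparison also requires that few eigenvalues leave the bulk, except with probability much smaller than $e^{-L}$. We prove this by adding the columns one at a time. The argument adapts the method of characteristics (see [31]) and the moving barriers of [4, 7].

Finally, we compute the Gaussian tail by the Euler characteristic method, as in [21]. The error of that method is at most the probability that two eigenvalues exceed $E$. The Gaussian correlation inequality bounds this by the square of the tail.

### 1.4. Notation and organization

Constants $c,C$ may depend on $\tau_0,\tau,\varepsilon$, and all estimates are uniform in $A$ and in the law of $X$. We write $a\sim b$ if $cb\le a\le Cb$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$, the sub-exponential norm is $\|\cdot\|_{\psi_1}$, and $\preceq$ is the positive semidefinite order. The columns of $X$ are $\mathbf x_1,\dots,\mathbf x_N$. For a set $\mathcal B$ of eigenvalue indices, $R_{\mathcal B}(z)$ is the corresponding part of the spectral decomposition of the resolvent.

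We may assume $\varepsilon\le1/2$, and we set
$$\varphi=N^{\varepsilon/10^4}.$$
An event holds with *$\xi$-high probability* if its complement has probability at most $N^Ce^{-\xi}$.

Section 2 contains two applications. Section 3 collects preliminary facts and proves a local law. Section 4 proves the main results from two propositions, which are established in Sections 5 and 6.

## 2. Applications

• *Many simultaneous tests.* Let $\mathcal W^{(1)},\dots,\mathcal W^{(T)}$ satisfy Condition 1.1 with the same $M,N,\Sigma$, where $T\to\infty$ and $\log T\le N^{1-\varepsilon}$. Fix $\alpha\in(0,1)$ and choose $s$ with $1-F_1(x^*(s))=\alpha/T$. Then $s-\lambda_r=O(N^{-2\varepsilon/3})$, so Theorem 1.2 applies. Rejecting whenever $\lambda_1(\mathcal W^{(j)})>s$ has familywise error at most $\alpha+o(1)$, under any dependence between the matrices. If they are independent, (1.5) gives
$$\mathbb P\Big(\max_{j\le T}NJ\big(\lambda_1(\mathcal W^{(j)})\big)\le\log T-\tfrac12\log(24\pi\log T)+u\Big)\longrightarrow e^{-e^{-u}}.$$
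By Corollary 1.3, uncorrected Tracy–Widom critical values have the right size when $\log T=o(N^{2/5})$, and in general only then.

• *Signal detection with unknown noise level.* When $\Sigma$ is known only up to a scalar, one uses the statistic
$$\widehat\lambda=\lambda_1(\mathcal W)\operatorname{Tr}\Sigma/\operatorname{Tr}\mathcal W;$$
see [5] for $\Sigma=I$. For $0\le x=o(N^{4/15})$ we have
$$\mathbb P\big(N^{2/3}(\widehat\lambda-\lambda_r)/\sigma>x\big)=(1+o(1))(1-F_1(x)).$$
Indeed, the Hanson–Wright inequality shows that
$$|\operatorname{Tr}\mathcal W/\operatorname{Tr}\Sigma-1|\le CN^{-1}(x^{3/2}+\log N)^{1/2}$$
outside an event of probability $o(1-F_1(x))$. This changes $x$ by $o((1+x)^{-1/2})$. The claim follows from Corollary 1.3, (1.2) and (1.3).

## 3. Square root behavior and a local law with exponential probability

Let $A$ be $\tau$-regular, and put $H_n=A+N^{-1}\sum_{j\le n}\mathbf x_j\mathbf x_j^T$.

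**Lemma 3.1.** *There is $c_0>0$ such that the following hold, with $n_0=\lceil(1-c_0)N\rceil$.*

(i) *For $n_0\le n\le N$, the function $h_n(w)=w+\frac nNb(w)$ attains its minimum $E_n$ at a point $w_n\ge\lambda_1(A)+\tau/2$, and*
$$N(E_{n+1}-E_n)=b(w_n)+O(N^{-1}).$$
*On the disc $|z-E_n|<c_0$ slit along $(-\infty,E_n]$, it has a holomorphic inverse $\omega_n$ such that*
$$y_n(z):=y(\omega_n(z))=y(w_n)-\psi_n(\sqrt{z-E_n}).$$
*Here $\psi_n$ is bounded, holomorphic and real on the real axis, with $\psi_n(0)=0$ and $\psi_n'(0)\sim1$. If $\Re z\ge E_n$ and $\Im z>0$, then $|b(\omega_n(z))|\sim1$ and $-\Im y_n(z)\sim\Im z/\sqrt{|z-E_n|}$.*

(ii) *If $0<\kappa=E-E_*\le c_0$, then $\beta_\pm=b_*+O(\sqrt\kappa)$, $S_E''(\beta_-)\sim N\sqrt\kappa$, and*
$$I'(E)=\frac{N(\beta_+-\beta_-)}{2\beta_+\beta_-}\sim N\sqrt\kappa,\qquad 12I(E)=(1+O(\sqrt\kappa))S_E''(\beta_-)(\beta_+-\beta_-)^2.$$

(iii) *Let $\theta=\tau/2$. Each matrix $A_i=A+\theta\mathbf e_i\mathbf e_i^T$ is $\tau/3$-regular. Replacing $A$ by $A_i$ changes $E_*$ by $O(N^{-1})$, and changes $I(E)$ by $O(1)$ for $|E-E_*|\le c_0$. Perturbations of $A$ of norm $o(1)$ are also $\tau/3$-regular.*

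*Proof.* The equation $h'(w_*)=0$ reads $b_*^2|y'(w_*)|=1$. It forces $w_*\le C$. Hence $-y'(w_*)$, $y''(w_*)$, $b_*$ and $h''(w_*)$ are all of order one, and $y,b,h$ are bounded and holomorphic on a fixed disc around $w_*$. Part (i) follows by inverting $h_n$ at its nondegenerate critical point.

For (ii), apply Taylor's formula to (1.6), and use $\partial_ES_E(\beta_\pm)=N(1-1/\beta_\pm)$.

For (iii), the rank-one perturbation changes $y$ by $O(N^{-1})$ on a fixed disc around $w_*$. It changes $S_E(\beta)$ by
$$\log\big(1-\theta[(E-A-\beta)^{-1}]_{ii}\big)=O(1).$$
Since $2I(E)$ is the maximum of $S_E(\beta')-S_E(\beta)$ over $\beta\le\beta'$ in a fixed neighborhood of $b_*$, the claims on $A_i$ follow. A perturbation of norm $o(1)$ changes $y$ by $o(1)$ on the same disc. ∎

We use three known inequalities.

**Lemma 3.2.** *Let $X$ satisfy Condition 1.1(ii).*

(i) (Hanson–Wright [29].) *For a column $\mathbf x$ and a deterministic complex matrix $K$,*
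$$\mathbb P(|\mathbf x^TK\mathbf x-\operatorname{Tr}K|>u)\le4\exp\big(-c\min\{u^2/\|K\|_{\rm HS}^2,\ u/\|K\|\}\big).$$
*In particular, $\|\mathbf x^TK\mathbf x-\operatorname{Tr}K\|_{\psi_1}\le C\|K\|_{\rm HS}$.*

(ii) (Convex concentration [16].) *If $\mathcal C$ is convex and $\mathbb P(X\in\mathcal C)\ge1/2$, then*
$$\mathbb P(\operatorname{dist}_{\rm HS}(X,\mathcal C)>u)\le C\exp(-cu^2/\log N).$$

(iii) (Gaussian correlation [28].) *Two symmetric convex sets are nonnegatively correlated under any centered Gaussian measure.*

We also need a rational kernel with fast decay. Fix an integer $m$ with $\varphi^{2m-1}\ge N^4$, and let $\mathsf k$ be the probability density
$$\mathsf k(t)=C_m\prod_{l=1}^m\frac1{t^2+l^2}=\sum_{l=1}^m\alpha_l\frac l{t^2+l^2}.$$
Expansion at infinity gives $\sum_l\alpha_ll^j=0$ for odd $j\le2m-3$. Therefore, if $g$ is bounded and holomorphic on $|z|<c\varphi$ and real on the real axis, then
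$$\sum_l\alpha_l\,\Im g(\mathrm il)=O(N^{-4}).\tag{3.1}$$

For the local law, let
$$N^{-2/3}\varphi^{14}\le\kappa\le N^{-\varepsilon/4},\qquad L=N\kappa^{3/2}\ge\varphi^{21},\qquad \xi=\varphi L.\tag{3.2}$$

**Theorem 3.3 (Local law).** *Assume (3.2) and let $n_0\le n\le N$. Suppose that $\Re z\ge E_n$, that $\kappa/2\le|z-E_n|\le c_0/2$, and that $\eta=\Im z\ge|z-E_n|/(2\varphi)$. Then, with $\xi$-high probability,*
$$\Big|\frac1N\operatorname{Tr}(z-H_n)^{-1}-y_n(z)\Big|\le\frac{\sqrt\xi\log^2N}{N\eta}\le\frac{|\Im y_n(z)|}\varphi.$$

*Proof.* Put $w=\omega_n(z)$, $y=y(w)$, $b=b(w)$ and $v=-\Im y$. For $0\le j\le n$ define
$$z_j=w+\frac{jb}N,\quad\eta_j=\Im z_j,\quad R_j=(z_j-H_j)^{-1},\quad d_j=\frac1N\operatorname{Tr}R_j-y,\quad\Psi_j^2=\frac v{N\eta_j}.$$
Then $z_n=z$, $d_0=0$ and $\eta_j-\eta_{j+1}=|b|^2v/N$. Lemma 3.1(i) gives
$$N\eta_jv\ge cL/\varphi^2,\qquad\min\{N\eta_j,\Psi_j^{-2}\}\ge\varphi\xi.\tag{3.3}$$
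The second inequality of the theorem follows.

Suppose that $|d_j|\le\sqrt\xi\log^2N/(N\eta_j)$. The identity $\eta_j\|R_j\|_{\rm HS}^2=-\Im\operatorname{Tr}R_j$ yields
$$N^{-1}\|R_j\|_{\rm HS}^2\le(1+C/\varphi)v/\eta_j.$$
The same bound holds for $\widehat R=(z_{j+1}-H_j)^{-1}$. With $\mathbf x=\mathbf x_{j+1}$, set
$$q=N^{-1}\mathbf x^T\widehat R\mathbf x,\qquad q'=N^{-1}\mathbf x^T\widehat R^2\mathbf x,$$
and let $\bar q,\bar q'$ be their means given the first $j$ columns. The resolvent identity gives $\bar q=y+d_j+O(\Psi_j^2)$, and the rank-one formula gives
$$N(d_{j+1}-d_j)=\frac{q'}{1-q}-b\bar q'+O(\Psi_j^2/\eta_j).$$

By (3.3) and Lemma 3.2(i), we have $|q-\bar q|\le c$ with $\xi$-high probability. The variable
$$\Big(\frac{q'}{1-q}-\frac{\bar q'}{1-\bar q}\Big)\mathbf 1_{\{|q-\bar q|\le c\}}$$
has conditional $\psi_1$-norm $O(\Psi_j/\eta_j)$. Its conditional mean is $O(\Psi_j^2/\eta_j)$, because the first-order terms of its expansion are centered. Let $\zeta_j$ be its centered version. On the event $|q-\bar q|\le c$,
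$$d_{j+1}=(1+a_j)d_j+\frac{\zeta_j}N+O\Big(\frac{\Psi_j^2}{N\eta_j}\Big),\qquad a_j=\frac{b\,\bar q'}{N(1-\bar q)}.\tag{3.4}$$
The bound on $\|\widehat R\|_{\rm HS}$ shows that $|a_j|\le(1+C/\varphi)\log(\eta_j/\eta_{j+1})$.

Stop the process when the assumed bound on $d_j$ first fails. We have $\sum_{i<j}\Psi_i^2/\eta_i^2\le C\eta_j^{-2}$ and $\xi\Psi_i^2\le1$. Bernstein's martingale inequality therefore gives $|\sum_{i<j}\zeta_i|\le C\sqrt\xi/\eta_j$ for all $j$, with $\xi$-high probability. The error terms in (3.4) sum to $O(1/(N\eta_j))$. Moreover,
$$\prod_{i\le l<j}(1+|a_l|)\le C\eta_i/\eta_j,\qquad\sum_l|a_l|\le C\log N.$$
Gronwall's inequality now gives $|d_j|\le C\sqrt\xi\log N/(N\eta_j)$ up to and including the stopping time. Hence the process is never stopped. ∎

## 4. Universality for the upper tail

The following two propositions are proved in Sections 5 and 6. We write $H^G$ for the matrix $H$ with Gaussian $X$.

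**Proposition 4.1 (Few outliers).** *Let $A$ be $\tau$-regular, assume (3.2), and put $E'=E_*+\varphi^7\kappa$. With $\xi$-high probability,*
$$\operatorname{Tr}(H-E_*-\kappa)_+^2\le9\varphi^{12}\kappa^2\tag{4.1}$$
*and*
$$\frac1N\operatorname{Tr}R(E')\le1-c,\qquad\frac1N\operatorname{Tr}R(E')^2\le\frac C{\sqrt\kappa},\qquad\max_iR(E')_{ii}\le C.\tag{4.2}$$

Set $\Lambda(E)=I(E)+\frac12\log(1+I(E))$. Then $e^{-\Lambda(E)}\sim\mathsf p(E)$ when $I(E)\ge1$.

**Proposition 4.2 (Gaussian tail).** *Let $A$ be $\tau$-regular and $E\le E_*+N^{-\varepsilon/2}$. Then $\mathbb P(\lambda_1(H^G)>E)\le Ce^{-\Lambda(E)}$. If $I(E)\to\infty$, this probability equals $(1+o(1))\mathsf p(E)$.*

For the rest of this section, given $E_*\le E\le E_*+N^{-\varepsilon/2}$, we put
$$\kappa=\max\{E-E_*,\,N^{-2/3}\varphi^{15}\},\qquad L=N\kappa^{3/2},\qquad\ell=\frac1{\varphi^2N\sqrt\kappa}.$$
We use the envelope
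$$\bar p(t)=\exp\big(-\Lambda(E)+C_1N\sqrt\kappa\,(E-t)\big),\qquad t\le E.$$
By Lemma 3.1(ii), the constant $C_1$ can be chosen so that
$$\bar p(t)\ge e^{-\Lambda(t)},\qquad\bar p(E-\kappa/4)\ge1,\qquad\bar p(E)\ge e^{-C_1L}.\tag{4.3}$$

Let $F_t(\lambda)=\int_{-\infty}^{(\lambda-t)/\ell}\mathsf k$. Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. Define $\Phi_t(H)=\chi(\operatorname{Tr}F_t(H))$. Since $F_t(t)=1/2$ and $F_t(t-\varphi\ell)=O(N^{-4})$,
$$\mathbf 1_{\{\lambda_1(H)\ge t\}}\le\Phi_t(H)\le\mathbf 1_{\{\lambda_1(H)>t-\varphi\ell\}}.\tag{4.4}$$

**Theorem 4.3 (Comparison with multiplicative error).** *Let $U\ge1$. Suppose that*
$$\mathbb P\Big(\lambda_1(H+\theta\mathbf e_i\mathbf e_i^T)\ge t+\frac U{N\sqrt\kappa}\Big)\le N^{-4}\bar p(t)\tag{4.5}$$
*for all $i$, all $t\in[E-\kappa/4,E]$ and all $X$ satisfying Condition 1.1(ii). Put $\mathcal E=N^{-\varepsilon/5}U$. Then, for all such $X$,*
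$$\mathbb P(\lambda_1(H)\ge E)\le Ce^{C\mathcal E-\Lambda(E)},\qquad|\mathbb E\Phi_E(H)-\mathbb E\Phi_E(H^G)|\le C\mathcal Ee^{C\mathcal E-\Lambda(E)}.$$

We first derive the main results from this theorem.

*Proof of Theorem 1.5.* We claim that for every fixed $j\ge1$, every fixed $\tau$ and all large $N$,
$$\mathbb P(\lambda_1(H)\ge E)\le e^{-\Lambda(E)+V_j},\qquad V_j=\varphi+N^{-j\varepsilon/6}L.\tag{4.6}$$
The claim is made for all $\tau$-regular $A$, all admissible $X$ and $0\le E-E_*\le2^{-j}N^{-\varepsilon/2}$.

By (4.1) for the matrices $A_i$, and by (4.3), hypothesis (4.5) holds with $U=\varphi^7L$. Theorem 4.3 then gives (4.6) for $j=1$. If $\kappa=N^{-2/3}\varphi^{15}$, this choice already has $\mathcal E=o(1)$, so (4.6) holds for every $j$.

Now let $\kappa=E-E_*\le2^{-j-1}N^{-\varepsilon/2}$, and assume the claim for $j$. Take $U=\varphi V_j$ and $\Delta=U/(N\sqrt\kappa)$. Then $\Delta\le\kappa/2$. For $t\in[E-\kappa/4,E]$, we may therefore apply (4.6) to the $\tau/3$-regular matrix $A_i$ at the level $t+\Delta$. By parts (ii) and (iii) of Lemma 3.1, the left side of (4.5) is at most
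$$\exp\big(-\Lambda(t+\Delta)+3V_j+C\big)\le\exp\big(-\Lambda(t)-c\varphi V_j+3V_j+C\big)\le N^{-4}\bar p(t).$$
Theorem 4.3 applies with $\mathcal E=N^{-\varepsilon/5}\varphi V_j$, and this proves (4.6) for $j+1$.

For $j\ge6/\varepsilon$ we have $V_j\le2\varphi$. Thus Theorem 4.3 applies with $\mathcal E=o(1)$ throughout $0\le E-E_*\le2N^{-\varepsilon}$. When $I(E)\to\infty$, a shift of $E$ by $O(\varphi\ell)$ changes $\mathsf p(E)$ by a factor $1+o(1)$. Proposition 4.2 and (4.4) therefore give $\mathbb E\Phi_E(H)=(1+o(1))\mathsf p(E)$. Applying (4.4) at $E$ and at $E+\varphi\ell$ finishes the proof. ∎

*Proof of Theorem 1.2.* Take $A=-s\Sigma^{-1}$ and $E=0$. A direct computation gives
$$\frac d{dc}S_0(sc)=N(s-f(c)).$$
If $s=\lambda_r$, the right side has a double zero at $\mathbf c$. By (1.6), we then have $w_*=-\lambda_r\mathbf c$ and $E_*=0$. Condition 1.1(iii) gives $\mathbf c\sim1$ and $\lambda_r\sim1$, and shows that $A$ is regular.

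If $0<s-\lambda_r=o(1)$, regularity persists. Moreover $-E_*\sim s-\lambda_r$, because $E_*$ is monotone in $A$ and follows scalar shifts of $A$. Also $I(0)=NJ(s)$. Theorem 1.5, with $\varepsilon/2$ in place of $\varepsilon$, gives (1.5).

It suffices to check (1.4) along sequences on which $N^{2/3}(s-\lambda_r)$ is bounded or tends to infinity. The second case follows from (1.3) and (1.5). The first follows from (1.2) and the expansion (4.7) below. ∎

*Proof of Corollary 1.3.* Let $d=s-\lambda_r$. Inverting the Taylor series of $f$ gives
$$J'(s)=\frac{c_+-c_-}2=\sqrt{\frac d{f_2}}\Big(1+\frac{5f_3^2-4f_2f_4}{8f_2^3}\,d+O(d^2)\Big).$$
Hence, for $d=\sigma xN^{-2/3}$,
$$NJ(s)=\tfrac23x^{3/2}-\mathfrak a\,x^{5/2}N^{-2/3}+O(x^{7/2}N^{-4/3}).\tag{4.7}$$
Now combine (1.3), (1.4) and (4.7). ∎

It remains to prove Theorem 4.3. Fix $t\in[E-\kappa/4,E]$. Let $H_\circ$ be a symmetric matrix with eigenpairs $(\mu_k,\mathbf u_k)$. Put $\mathcal O=\{k:\mu_k>E-\kappa/2\}$, and let $\mathcal B$ be its complement. We call $H_\circ$ *good* if

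(G1) $|\mathcal O|\le\varphi^{40}$;

(G2) for $|z-t|\le\kappa/8$,
$$\Big|\frac1N\operatorname{Tr}R_{\mathcal B}(z)\Big|\le1-c,\qquad\|R_{\mathcal B}(z)\|_{\rm HS}^2\le\frac{C\varphi^{14}N}{\sqrt\kappa},\qquad\max_{i,j}|R_{\mathcal B}(z)_{ij}|\le C\varphi^7;$$

(G3) $\lambda_1(H_\circ+\theta\mathbf e_i\mathbf e_i^T)<t+U/(N\sqrt\kappa)$ for all $i$.

**Lemma 4.4.** *Let $H_\circ$ be deterministic and good. Let $\mathbf x$ be a column of $X$ and $\mathbf g$ a standard Gaussian vector. Put*
$$\mathcal D=\big|\mathbb E\Phi_t(H_\circ+N^{-1}\mathbf x\mathbf x^T)-\mathbb E\Phi_t(H_\circ+N^{-1}\mathbf g\mathbf g^T)\big|.$$
*Then $\mathcal D\le\mathcal E/N$. If $\mu_1<t-2\varphi\ell$, then also $\mathcal D\le Ce^{-cN(t-\mu_1)}+Ce^{-cN\kappa}$.*

*Proof of Theorem 4.3.* Let $H^{(n)}$ be built from the first $n$ columns of $X$ and $N-n$ independent Gaussian columns. All these ensembles satisfy Condition 1.1(ii). Define
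$$Q_n=\max\Big\{1,\ \sup_{t\le E}\frac{\mathbb P(\lambda_1(H^{(n)})\ge t)}{\bar p(t)}\Big\}.$$
Let $H_\circ$ be the common part of $H^{(n-1)}$ and $H^{(n)}$, obtained by deleting the $n$th column. Then $H_\circ\preceq H^{(n-1)}$.

We first check that $H_\circ$ is good outside a negligible event. Apply Proposition 4.1 to $H^{(n-1)}$ at the scale $\kappa/4$. Its conclusions pass to $H_\circ$ by monotonicity.

If $\kappa=E-E_*$, then (4.1) gives $|\mathcal O|\le9\varphi^{12}$. Otherwise, the second bound in (4.2) gives $|\mathcal O|\le C\varphi^{14}L\le\varphi^{40}$. This proves (G1).

For $k\in\mathcal B$ and $|z-t|\le\kappa/8$ we have
$$\frac1{|z-\mu_k|}\le\frac{C\varphi^7}{E'-\mu_k},\qquad\Big|\frac1{z-\mu_k}-\frac1{E'-\mu_k}\Big|\le\frac{C\varphi^{14}\kappa}{(E'-\mu_k)^2}.$$
So (4.2) and the Cauchy–Schwarz inequality give (G2).

Finally, (4.5) controls (G3). In view of (4.3), the matrix $H_\circ$ fails to be good with probability at most $CN^{-3}\bar p(t)$.

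For $j\ge0$ we have
$$\mathbb P(\mu_1\ge t-j\varphi\ell)\le Q_{n-1}\bar p(t)e^{C_1j/\varphi}.$$
Use the first bound of Lemma 4.4 on the event $\mu_1\ge t-2\varphi\ell$. Use the second on the events $j\varphi\ell<t-\mu_1\le(j+1)\varphi\ell$ with $j\ge2$. Since $N\varphi\ell\ge N^{\varepsilon/5}$ and $N\kappa\ge\varphi L$, the latter events contribute at most $N^{-3}Q_{n-1}\bar p(t)$. Therefore
$$|\mathbb E\Phi_t(H^{(n)})-\mathbb E\Phi_t(H^{(n-1)})|\le\frac{C\mathcal E}NQ_{n-1}\bar p(t),\qquad t\in[E-\kappa/4,E].\tag{4.8}$$

Proposition 4.2 gives $\mathbb E\Phi_t(H^{(0)})\le C\bar p(t)$. For $t\le E-\kappa/4$ we have $\bar p(t)\ge1$. Summing (4.8) and using (4.4), we obtain
$$Q_n\le C+\frac{C\mathcal E}N\sum_{j<n}Q_j.$$
Hence $Q_n\le Ce^{C\mathcal E}$, which is the first assertion. The second follows by summing (4.8) once more. ∎

*Proof of Lemma 4.4.* If $\mu_1\ge t$, both expectations equal $1$. So assume $\mu_1<t$. Write
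$$q(z)=N^{-1}\mathbf x^T(z-H_\circ)^{-1}\mathbf x=q_{\mathcal O}(z)+q_{\mathcal B}(z),$$
and let $\tilde q(z)=q_{\mathcal B}(z)-\mathbb Eq_{\mathcal B}(z)$. By (G2) and Lemma 3.2(i), for each $z$ with $|z-t|\le\kappa/8$ and each fixed $c'>0$,
$$\mathbb P(|\tilde q(z)|>c')\le Ce^{-cN\kappa}.\tag{4.9}$$

Suppose first that $\mu_1<t-2\varphi\ell$. Then $\Phi_t\neq0$ requires $q(t-\varphi\ell)>1$. Outside the event in (4.9), this forces $\sum_{k\in\mathcal O}\langle\mathbf x,\mathbf u_k\rangle^2\ge cN(t-\mu_1)$. Since $N\varphi\ell\gg|\mathcal O|$, Lemma 3.2(i) gives the second assertion.

We prove the first assertion in two steps.

*Step 1: reduction to polynomials.* Put $z_l=t+\mathrm il\ell$. The function $F_t(\lambda)$ equals $\sum_l\alpha_l\arg(z_l-\lambda)$. The determinant formula for a rank-one perturbation gives
$$\operatorname{Tr}F_t(H_\circ+N^{-1}\mathbf x\mathbf x^T)-\operatorname{Tr}F_t(H_\circ)=\sum_l\alpha_l\,\Im\log(1-q(z_l)).\tag{4.10}$$

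For $k\in\mathcal O$, let
$$\mathbf a_k=\Big(\frac{|\mathcal O|}{N(t-\mu_k+\ell)}\Big)^{1/2}\mathbf u_k.$$
Then $q_{\mathcal O}(z_l)$ is an average over $k\in\mathcal O$ of bounded multiples of $\langle\mathbf x,\mathbf a_k\rangle^2$. Condition (G3) implies that the diagonal entries of $(t+\Delta-H_\circ)^{-1}$ are at most $1/\theta$, where $\Delta=U/(N\sqrt\kappa)=\varphi^2U\ell$. Hence $u_k(i)^2\le(t+\Delta-\mu_k)/\theta$, and
$$\|\mathbf a_k\|^2\le\varrho:=\varphi^{42}\sqrt\kappa,\qquad\|\mathbf a_k\|_\infty^2\le C\varphi^{42}U/N.\tag{4.11}$$
Note that $\varrho\le N^{-\varepsilon/5}$.

Next, $\tilde q(z_l)=\mathbf x^TK\mathbf x-\operatorname{Tr}K$ with $K=R_{\mathcal B}(z_l)/N$. These matrices satisfy
$$K\mathbf a_k=0,\qquad|K_{ij}|\le C\varphi^7/N,\qquad\|K\|_{\rm HS}\le C\varphi^7(N\sqrt\kappa)^{-1/2}\le C\varphi^7N^{-1/3}.\tag{4.12}$$

Except with probability $\exp(-N^c)$, the variables $q_{\mathcal O}(z_l)$, $\tilde q(z_l)$ and $\tilde q(t)$ are all smaller in modulus than any prescribed constant. For $|z-t|\le\varphi\ell$ we have $|q_{\mathcal B}(z)-q_{\mathcal B}(t)|\le C(\varphi\ell/\kappa)q_{\mathcal B}(t)$. Thus $\log(1-q_{\mathcal B}(z))$ is bounded and holomorphic on that disc. By (3.1), the right side of (4.10) equals
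$$\sum_l\alpha_l\,\Im\log\Big(1-\frac{q_{\mathcal O}(z_l)}{1-\mathbb Eq_{\mathcal B}(z_l)-\tilde q(z_l)}\Big)+O(N^{-4}).$$

Expand $\Phi_t$ in the variables $q_{\mathcal O}(z_l)$, $\tilde q(z_l)$ and their conjugates, to a large fixed order. By (4.11) and (4.12), the remainder and the exceptional event contribute $O(N^{-2})$ to the expectation. The coefficients are bounded, and they are the same for $\mathbf x$ and $\mathbf g$. Every nonconstant monomial contains a factor $q_{\mathcal O}$ or its conjugate. It therefore suffices to compare the expectations of
$$\prod_{i=1}^p\langle\mathbf x,\mathbf a_{k_i}\rangle^2\prod_{j=1}^{p'}(\mathbf x^TK_j\mathbf x-\operatorname{Tr}K_j),\qquad p\ge1,\tag{4.13}$$
where each $K_j$ satisfies (4.12). We show that they differ by $O(\varphi^{100}\sqrt\kappa\,U/N)$, which is $o(\mathcal E/N)$.

*Step 2: comparison of monomials.* By Hölder's inequality, (4.13) has expectation $O(\varrho^p\prod_j\|K_j\|_{\rm HS})$. This suffices if $p'\ge3$, or if $p'=2$ and $p\ge2$.

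In the other cases we use the moment–cumulant formula. It is a sum over partitions of the $2p+2p'$ indices of $\mathbf x$ into blocks of size at least two, with one summation index for each block. Centering removes the partitions in which the two indices of some $K_j$ form a block. Pairings contribute equally for $\mathbf x$ and $\mathbf g$. We must therefore bound the partitions that have a block of size at least three.

A block containing only vectors $\mathbf a$ contributes $O(1)$. More precisely, it contributes $O(\varrho\|\mathbf a\|_\infty)$ if it has size three, and $O(\varrho\|\mathbf a\|_\infty^2)$ if it is larger. Here $\|\mathbf a\|_\infty=\max_k\|\mathbf a_k\|_\infty$.

If $p'=0$, there is a block of size at least four or, by parity, there are two blocks of size three. The bound follows from (4.11).

Let $p'=1$, and suppose that both indices of $K$ lie in one block. If this block contains at least two vectors, it contributes $O(\varphi^7\varrho/N)$. If it contains exactly one, it contributes $O(\varphi^7\sqrt{\varrho/N})$. In the latter case parity supplies another odd block, and hence a factor $O(\varrho\|\mathbf a\|_\infty)$. Both bounds suffice.

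Let $p'=1$, and suppose that the indices of $K$ lie in different blocks. If either block has size two, the term vanishes, because $K\mathbf a_k=0$ and all variances equal $1$. Otherwise each block contains at least two vectors, and the term is $O(\varphi^7\varrho^2/N)$.

Finally, let $p=1$ and $p'=2$. There are at most two blocks. Bound the two matrix entries by $C\varphi^{14}N^{-2}$. The sum over a block with zero, one or two vectors is at most $N$, $\sqrt{N\varrho}$ or $\varrho$, respectively. Every such term is therefore $O(\varphi^{14}\varrho/N)$. ∎

## 5. Bounds on the number of outliers

In this section we prove Proposition 4.1. The parameters $\kappa,L,\xi$ are again as in (3.2). For $n_0\le n\le N$ put
$$t_n=E_n+\kappa,\qquad Z_n=\|(H_n-t_n)_+\|_{\rm HS}.$$
Let $\mathcal O$ index the eigenvalues of $H_n$ above $E_n+\kappa/2$, and let $\mathcal B$ index the others.

**Lemma 5.1.** *With $\xi$-high probability, for all $n_0\le n\le N$,*
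$$Z_n\le\varphi\kappa^{3/4},\qquad|\mathcal O|\le\varphi^2\sqrt\xi,\tag{5.1}$$
$$\frac1N\operatorname{Tr}R_{\mathcal B}(t_n)\le y(w_n)-c\sqrt\kappa,\qquad\frac1N\operatorname{Tr}R_{\mathcal B}(t_n)^2\le\frac C{\sqrt\kappa}.\tag{5.2}$$

*Proof.* Consider the model (1.1) with sample size $n$ and $\Sigma=(E_n-A)^{-1}$. It has $\mathbf c=E_n-w_n$ and $\lambda_r=N/n$, and it satisfies Condition 1.1. By (1.2), the convex set $\mathcal C=\{X:H_n\preceq t_n\}$ has probability at least $1/2$.

Let $d=\operatorname{dist}_{\rm HS}(X,\mathcal C)$. On $\mathcal C$, the first $n$ columns form a matrix of norm $O(\sqrt N)$. Hence $Z_n\le C(d/\sqrt N+d^2/N)$. Lemma 3.2(ii) gives $d^2\le C\xi\log N$, and the first bound in (5.1) follows. In particular, $\lambda_1(H_n)\le E_n+o(1)$.

Let $\kappa/2\le E-E_n\le c_0/4$ and $\eta=(E-E_n)/\varphi$. Then
$$\sum_k\mathsf k\Big(\frac{\lambda_k(H_n)-E}\eta\Big)=-\eta\sum_l\alpha_l\,\Im\operatorname{Tr}(E+\mathrm il\eta-H_n)^{-1}=O(\sqrt\xi\log^2N).$$
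Here we used Theorem 3.3, and applied (3.1) to $y_n(E+\eta\,\cdot)$. The relevant range is covered by $O(\varphi\log N)$ intervals $[E-\eta,E+\eta]$. This bounds $|\mathcal O|$.

For (5.2), apply Theorem 3.3 at $z=t_n+\mathrm i\eta$ with $\eta=\kappa/\varphi$. Its imaginary part gives
$$N^{-1}\sum_k|z-\lambda_k|^{-2}\le C\kappa^{-1/2},$$
which proves the second bound. It also shows that moving $z$ to $t_n$ changes $N^{-1}\operatorname{Tr}R_{\mathcal B}$ by $O(\sqrt\kappa/\varphi)$. The eigenvalues in $\mathcal O$ contribute at most $|\mathcal O|/(N\eta)=o(\sqrt\kappa)$ to the normalized trace at $z$. Since $\Re y_n(z)\le y(w_n)-c\sqrt\kappa$ by Lemma 3.1(i), the first bound follows. ∎

The bound on $|\mathcal O|$ in (5.1) is too weak for the comparison. We improve it by showing that $Z_n$ has a negative drift.

*Proof of Proposition 4.1.* Condition on the first $n$ columns, and suppose that (5.1) and (5.2) hold at time $n$. Let $\mathbf x=\mathbf x_{n+1}$, and let $\Pi$ be the spectral projection for $\mathcal O$. Put
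$$q=N^{-1}\mathbf x^TR_{\mathcal B}(t_n)\mathbf x,\qquad\bar q=\mathbb Eq.$$
By Lemma 3.2(i), $\|q-\bar q\|_{\psi_1}\le C\sqrt{\kappa/L}$. The same lemma shows that the event
$$\mathcal G=\{|q-\bar q|\le c,\ \|\Pi\mathbf x\|^2\le C\xi\}$$
has $\xi$-high probability.

On $\mathcal G$ we have $q\le1-c$. For any vector $\mathbf v$, the Cauchy–Schwarz inequality gives
$$\frac{\langle\mathbf x,\mathbf v\rangle^2}N\le\frac{\langle\Pi\mathbf x,\mathbf v\rangle^2}{N(1-q)}+\langle\mathbf v,(1-\Pi)(t_n-H_n)\mathbf v\rangle.$$
It follows that
$$H_{n+1}-t_{n+1}\preceq(H_n-t_n)_++\Gamma,\qquad\Gamma=\frac{\Pi\mathbf x\mathbf x^T\Pi}{N(1-q)}-(t_{n+1}-t_n)\Pi.$$
Thus $Z_{n+1}\le\|(H_n-t_n)_++\Gamma\|_{\rm HS}$.

Let $Z_*=\varphi^6\kappa$. If $Z_n<Z_*$, then $Z_{n+1}\le Z_*+C\xi/N\le2Z_*$ on $\mathcal G$.

If $Z_n\ge Z_*$, put $P=(H_n-t_n)_+/Z_n$. Then $\|P\|_{\rm HS}=1$, $1\le\operatorname{Tr}P\le|\mathcal O|^{1/2}$, and
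$$Z_{n+1}\le Z_n+\operatorname{Tr}P\Gamma+\frac{\|\Gamma\|_{\rm HS}^2}{2Z_n}.$$
By (5.2) and Lemma 3.1(i), we have $(1-\bar q)^{-1}\le N(t_{n+1}-t_n)-c\sqrt\kappa$. Therefore, on $\mathcal G$,
$$N(Z_{n+1}-Z_n)\le-c\sqrt\kappa\operatorname{Tr}P+\zeta,$$
where
$$\zeta=\frac{\mathbf x^TP\mathbf x-\operatorname{Tr}P}{1-\bar q}+C\mathbf 1_{\mathcal G}|q-\bar q|\,\mathbf x^TP\mathbf x+C\mathbf 1_{\mathcal G}\frac{\|\Pi\mathbf x\|^4+|\mathcal O|}{NZ_*}.$$

The first term is centered and has bounded $\psi_1$-norm. The second has bounded $\psi_1$-norm and mean $O(\sqrt{\kappa/L}\operatorname{Tr}P)$. For the third, Lemma 3.2(i) gives
$$\big\|\mathbf 1_{\mathcal G}(\|\Pi\mathbf x\|^2-|\mathcal O|)^2\big\|_{\psi_1}\le C\xi.$$
So the third term has $\psi_1$-norm at most $C(|\mathcal O|^2+\xi)/(NZ_*)\le C\sqrt\kappa/\varphi$. Altogether,
$$\|\zeta\|_{\psi_1}\le C,\qquad\mathbb E\zeta=o(\sqrt\kappa)\operatorname{Tr}P.$$
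For $\vartheta=c_1N\sqrt\kappa$ with $c_1$ small, we conclude that
$$\mathbb E\big[\mathbf 1_{\mathcal G}e^{\vartheta(Z_{n+1}-Z_n)}\big]\le e^{-c\kappa}.$$

Let $\Omega_n$ be the event that (5.1) and (5.2) hold at times $n_0,\dots,n$, and that $\mathcal G$ occurs at each step between them. The numbers $e_n=\mathbb E[\mathbf 1_{\Omega_n}e^{\vartheta Z_n}]$ satisfy
$$e_{n+1}\le e^{-c\kappa}e_n+e^{2\vartheta Z_*}.$$
By (5.1), $\log e_{n_0}\le c_1\varphi N\kappa^{5/4}=o(N\kappa)$. Hence $e_N\le1+Ne^{2\vartheta Z_*}$. Since $\vartheta Z_*\ge\xi$, Markov's inequality gives $Z_N\le3Z_*$ with $\xi$-high probability. This is (4.1).

In particular, $\lambda_1(H)\le E_*+4\varphi^6\kappa$. Apply Theorem 3.3 at $z=E_*+\mathrm i\varphi^7\kappa$, and note that $|z-\lambda_k|\le C(E'-\lambda_k)$ for all $k$. The imaginary part gives the second bound in (4.2). The resolvent identity then gives $N^{-1}\operatorname{Tr}R(E')=y(w_*)+o(1)\le1-c$.

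Finally, (4.1) for $A_i$ shows that $\lambda_1(H+\theta\mathbf e_i\mathbf e_i^T)<E'$. This implies $R(E')_{ii}<1/\theta$. ∎

## 6. The Gaussian tail

In this section we prove Proposition 4.2. Let $X$ be Gaussian, and write $p(E)=\mathbb P(\lambda_1(H)>E)$.

Fix $\lambda>E_*$ and a unit vector $\mathbf u$. Put $D=\lambda-A$, which is positive definite, and $r=\mathbf u^TD\mathbf u$. Let $\mathbf g=X^T\mathbf u$, and let a subscript $\perp$ denote projection or compression to $\mathbf u^\perp$. The equation $H\mathbf u=\lambda\mathbf u$ is equivalent to
$$\|\mathbf g\|^2/N=r,\qquad X_\perp\mathbf g/N=(D\mathbf u)_\perp.$$
Given $\mathbf g$, the second left side is Gaussian with covariance $(\|\mathbf g\|^2/N^2)I$. The joint density of the two left sides at these values is therefore
$$\omega_\lambda(\mathbf u)=\frac{(N/2)^{N/2}}{\Gamma(N/2)}\Big(\frac N{2\pi}\Big)^{(M-1)/2}r^{(N-M-1)/2}\exp\Big(-\frac{N\|D\mathbf u\|^2}{2r}\Big).$$
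Conditionally on $H\mathbf u=\lambda\mathbf u$,
$$\lambda-H_\perp\overset d=D_{\mathbf u}-N^{-1}YY^T,\qquad D_{\mathbf u}=\Big(D-\frac{D\mathbf u\mathbf u^TD}r\Big)_\perp=\big((D^{-1})_\perp\big)^{-1},\tag{6.1}$$
where $Y$ is an $(M-1)\times(N-1)$ standard Gaussian matrix.

We apply the Kac–Rice formula [2, Chapter 6] to the field $\mathbf u\mapsto(H\mathbf u)_\perp$ on the sphere. For a bounded measurable function $G$, even in $\mathbf u$ and supported on $\lambda>E_*$, it reads
$$\mathbb E\sum_kG(\lambda_k,\mathbf u_k,H)=\frac12\iint\omega_\lambda(\mathbf u)\,\mathbb E_{\lambda,\mathbf u}\big[|\det(\lambda-H_\perp)|\,G(\lambda,\mathbf u,H)\big]\,d\mathbf u\,d\lambda.\tag{6.2}$$
Here $d\mathbf u$ is surface measure, and $\mathbb E_{\lambda,\mathbf u}$ is the conditional expectation described by (6.1).

**Lemma 6.1.** *For $E>E_*$ we have $\mathbb P(\lambda_2(H)>E)\le p(E)^2$.*

*Proof.* To select the top eigenvalue in (6.2), we use the weight
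$$W=\det(\lambda-H_\perp)\mathbf 1_{\{\lambda_1(H_\perp)<\lambda\}}.$$
This is an even log-concave function of $Y$. The set $\{\lambda_1(H_\perp)\le E\}$ is symmetric and convex in $Y$. Lemma 3.2(iii), applied to the level sets of $W$, gives
$$\mathbb E_{\lambda,\mathbf u}\big[W\mathbf 1_{\{\lambda_1(H_\perp)>E\}}\big]\le\mathbb E_{\lambda,\mathbf u}[W]\;\mathbb P_{\lambda,\mathbf u}(\lambda_1(H_\perp)>E).$$
By (6.1) and interlacing, $\lambda_k(\lambda-D_{\mathbf u})\le\lambda_k(A)$ for $k<M$. Rotation invariance and monotonicity then bound the last probability by $p(E)$. Integrating over $\mathbf u$ and over $\lambda>E$ proves the lemma. ∎

*Proof of Proposition 4.2.* Assume that $I(E)\to\infty$. The sum $\sum_k(-1)^{k-1}\mathbf 1_{\{\lambda_k>E\}}$ is the indicator that an odd number of eigenvalues exceed $E$. By Lemma 6.1, its expectation $\tilde p(E)$ satisfies
$$p(E)-p(E)^2\le\tilde p(E)\le p(E).\tag{6.3}$$
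Formula (6.2) expresses $\tilde p(E)$ through the *signed* determinant. We evaluate it in four steps.

*Step 1: localization.* Let $\kappa_1=N^{-\varepsilon/3}$, $\kappa_2=\varphi^7\kappa_1$ and $\delta=\pm\sqrt{\kappa_2}$. The matrix $A+(1+\delta)N^{-1}XX^T$ is a multiple of a regular model. Its edge is
$$\min_w\Big(w+\frac{1+\delta}{1-(1+\delta)y(w)}\Big)=E_*+\delta b_*^2+O(\delta^2).$$
Apply (4.1) at the scale $\kappa_1$ to $H$ and to these two matrices. Outside an event of probability $o(\mathsf p(E)/N)$, every eigenpair of $H$ with $\lambda>E_*$ satisfies
$$\lambda\le E_*+\kappa_2,\qquad\lambda+\delta r\le E_*+\delta b_*^2+C\kappa_2.$$
We may therefore restrict the signed integral to
$$E<\lambda\le E_*+\kappa_2,\qquad|r-b_*^2|\le C\sqrt{\kappa_2},\tag{6.4}$$
with $C$ large. Let $\rho(\lambda)$ be the resulting density in $\lambda$. Below, $S=S_\lambda$, and $\beta_\pm$ are its critical points.

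*Step 2: the expected determinant.* Put $\mathbf v=\sqrt{N/r}\,\mathbf u$, so that $\mathbf v^TD\mathbf v=N$. From (6.1),
$$\det(D_{\mathbf u}-\beta)=\det(D-\beta)\,\Xi(\beta),\qquad\Xi(\beta)=N^{-1}\mathbf v^TD(D-\beta)^{-1}\mathbf v.$$
Averaging over one column of $Y$ applies the operator $1-N^{-1}\partial_t$ to $\det(D_{\mathbf u}+t)$, as in [25]. Cauchy's formula thus gives
$$\mathbb E\det(D_{\mathbf u}-N^{-1}YY^T)=\frac{N!}{N^N}\oint_{|\beta|=\beta_-}e^{S(\beta)}\,\Xi(\beta)\,\frac{d\beta}{2\pi\mathrm i}.$$
For $\beta=\beta_-e^{\mathrm i\phi}$, the inequality $\log(1+x)\le x$ and the equation $S'(\beta_-)=0$ yield
$$\Re S(\beta)-S(\beta_-)\le-(1-\cos\phi)\,\beta_-\big(N-\operatorname{Tr}D(D-\beta_-)^{-2}\big)=-(1-\cos\phi)\,\beta_-^2S''(\beta_-).$$
The function $\Xi$ is bounded and Lipschitz on the contour, with $\Xi(\beta_-)\sim1$. Also $S'''=O(N)$ and $NS''(\beta_-)^{-3/2}\sim I(\lambda)^{-1/2}\to0$. Laplace's method gives, uniformly in $\mathbf u$,
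$$\mathbb E\det(D_{\mathbf u}-N^{-1}YY^T)=(1+o(1))\,e^{S(\beta_-)-N}\sqrt{N/S''(\beta_-)}\;\Xi(\beta_-).\tag{6.5}$$

*Step 3: the integral over the sphere.* Let
$$Q=(D-\beta_+)(D-\beta_-),\qquad T=\beta_+\beta_-\|\mathbf v\|^2/N=\beta_+\beta_-/r.$$
All eigenvalues of $Q$ are of order one. On $\mathbf v^TD\mathbf v=N$ we have
$$\|D\mathbf v\|^2=\mathbf v^TQ\mathbf v+N(\beta_++\beta_-)-NT.$$
In polar coordinates, $r^{-M/2}d\mathbf u$ corresponds to $2N^{1-M/2}\delta_0(\mathbf v^TD\mathbf v-N)\,d\mathbf v$.

Now let $\mathbf v$ have the law $\mathcal N(0,Q^{-1})$, and put $V_1=\mathbf v^TD\mathbf v-N$ and $V_2=N(T-1)$. By (6.5) and Stirling's formula,
$$\rho(\lambda)=(1+o(1))\frac{N^{3/2}e^{-I(\lambda)}}{b_*\sqrt{2S''(\beta_-)}}\;\mathbb E\Big[\delta_0(V_1)\,e^{\frac N2(T-1-\log T)}\,\Xi(\beta_-);\ (6.4)\Big].\tag{6.6}$$
On (6.4) we have $T=1+o(1)$, so the exponent inside the expectation is $(1+o(1))V_2^2/(4N)$.

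The equations $S'(\beta_\pm)=0$ and partial fractions give $\mathbb EV_1=\mathbb EV_2=0$. Write $\mathsf m_j=N^{-1}\operatorname{Tr}(w_*-A)^{-j}$, so that $b_*^2\mathsf m_2=1$. Put
$$\mathsf s=\mathsf m_2+2b_*\mathsf m_3+b_*^2\mathsf m_4,\qquad\Xi_*=\mathsf m_2+b_*\mathsf m_3.$$
Up to errors $o(N)$,
$$\operatorname{Var}V_1=2N\mathsf s,\qquad\operatorname{Var}V_2=2Nb_*^4\mathsf m_4,\qquad\operatorname{Cov}(V_1,V_2)=2Nb_*^2(\mathsf m_3+b_*\mathsf m_4).$$
The residual variance of $V_2$ after linear regression on $V_1$ is $2N(\nu+o(1))$, where
$$1-\nu=b_*^2\,\Xi_*^2/\mathsf s\ge c.\tag{6.7}$$

In an eigenbasis of $A$, both $V_1$ and $V_2$ are sums of independent centered $\chi_1^2$ variables with positive weights of order one. Fourier inversion shows that $V_1$ has density $(1+o(1))(4\pi N\mathsf s)^{-1/2}$ at zero. It also shows that, given $V_1=0$, the variable $V_2/\sqrt{2N}$ is asymptotically $\mathcal N(0,\nu)$, and $\Xi(\beta_-)-\Xi_*\to0$ in probability.

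To pass to the limit in (6.6) we need uniform integrability. Let $a$ be the regression coefficient, and tilt the law by $e^{t(V_2-aV_1)}$ with $t=o(1)$. The tilted density of $V_1$ is still $O(N^{-1/2})$. Hence
$$\mathbb E[e^{tV_2}\mid V_1=0]\le C\exp\big(N(\nu+o(1))t^2\big).$$
By (6.7) and Chernoff's bound,
$$\mathbb P(|V_2|>u\mid V_1=0)\le C\exp\big(-(1+c)u^2/(4N)\big)\qquad\text{for }u=o(N).$$
This is the required uniform integrability. The expectation in (6.6) is therefore
$$\frac{(1+o(1))\,\Xi_*}{\sqrt{4\pi N\mathsf s(1-\nu)}}=\frac{1+o(1)}{b_*\sqrt{4\pi N}}.$$

*Step 4: conclusion.* By Lemma 3.1(ii),
$$\rho(\lambda)=(1+o(1))\frac{Ne^{-I(\lambda)}}{b_*^2\sqrt{8\pi S''(\beta_-)}}=(1+o(1))\frac{I'(\lambda)\,e^{-I(\lambda)}}{\sqrt{24\pi I(\lambda)}}.$$
Integration gives $\tilde p(E)=(1+o(1))\mathsf p(E)$.

The estimates are uniform. Hence there is a constant $I_0$ such that $p-p^2\le2\mathsf p\le1/8$ on the interval where $I(E)\ge I_0$ and $E\le E_*+N^{-\varepsilon/2}$. The function $p$ is continuous, and it is $o(1)$ at the right endpoint by (4.1). Thus $p<1/2$ on the whole interval. By (6.3), we get $p\le4\mathsf p$ there, and $p=(1+o(1))\mathsf p$ when $I(E)\to\infty$. For $I(E)\le I_0$, the bound $p\le Ce^{-\Lambda}$ is trivial. ∎
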